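\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{T:main}}
\newtheorem*{introimage}{Theorem~\ref{T:image}}
\newtheorem*{introreal}{Theorem~\ref{T:real}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\oFq}{\overline{\FF}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\TT}{\mathbb{T}_s}
\newcommand{\TTz}{\mathbb{T}_{s,z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ut}{\underline{t}_s}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
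\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The de Rham map over Tate algebras]{The de Rham map for arbitrary Drinfeld modules over Tate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09; Secondary 12H10, 12J27, 14F40}
\keywords{Drinfeld modules, Tate algebras, de Rham map, uniformizability, period lattices}

\begin{abstract}
Gezmi\c{s} and Papanikolas showed that the de Rham map of a Drinfeld module over a Tate algebra is an isomorphism when the leading coefficient is a unit and the period lattice is free of maximal rank. We treat all Drinfeld modules over Tate algebras. We prove that the de Rham map is an isomorphism if and only if the exponential is surjective, and that this happens exactly when the coefficients on the Newton polygon are units. In general we show that the period lattice is finitely generated and reflexive, and we compute the image of the de Rham map. Every finitely generated reflexive module occurs as a period lattice.
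\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Drinfeld module over $\Ci$ has a surjective exponential and a free period lattice of maximal rank~\cite{Dri}, and its de Rham map is an isomorphism~\cite[Thm.~5.14]{Gek}. These properties can fail for the Drinfeld modules over Tate algebras of Angl\`es, Pellarin, and Tavares Ribeiro, who showed that in rank one the exponential is surjective precisely when the leading coefficient is a unit~\cite[Prop.~6.2]{APT}.

In rank $r$, Gezmi\c{s} and Papanikolas~\cite[Thm.~5.3.3]{GP} proved the de Rham isomorphism under two hypotheses: the leading coefficient is a unit, and the period lattice is free of rank $r$. They also gave equivalent conditions~\cite[Thm.~7.1.1]{GP}, still assuming a unit leading coefficient and a finitely generated free lattice. Gezmi\c{s}~\cite{Gez} later showed that rigid analytic triviality implies uniformizability for certain modules of higher dimension. Here we remove these hypotheses, decide from the coefficients when the de Rham map is an isomorphism, and describe what happens when it is not.

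\subsection{The de Rham isomorphism}
Let $A=\FF_q[\theta]$ and $\bA=A[t_1,\dots,t_s]$. Let $\TT$ be the Tate algebra over $\Ci$ in $t_1,\dots,t_s$, with Gauss norm $\|\cdot\|$, and let $\tau$ be the automorphism that raises coefficients to the $q$-th power. A \emph{Drinfeld $\bA$-module} of rank $r\geqslant1$ is an $\FF_q[t_1,\dots,t_s]$-algebra map $\phi\colon\bA\to\TT[\tau]$ with
\begin{equation}\label{E:phi}
\phi_\theta=A_0+A_1\tau+\dots+A_r\tau^r,\qquad A_0=\theta,\quad A_r\neq0.
\end{equation}
The kernel of its exponential $\exp_\phi\colon\TT\to\TT$ is the \emph{period lattice} $\Lambda_\phi$, and $\phi$ is \emph{uniformizable} if $\exp_\phi$ is onto. We write $\phi[a]$ for the kernel of $\phi_a$ on $\TT$. The de Rham module is
\[
H^*_{\DR}(\phi)=\tau\TT[\tau]\big/\{\eta\phi_\theta-\theta\eta\mid\eta\in\tau\TT[\tau]\},
\]
and quasi-periods define the de Rham map $\DR\colon H^*_{\DR}(\phi)\to\Hom_{\bA}(\Lambda_\phi,\TT)$ (see \S\ref{SS:quasi}). These are the objects of \cite[\S5]{GP}, with a biderivation identified with its value at $\theta$. They make sense for any $A_r$. The \emph{Newton polygon} of $\phi_\theta$ is the lower convex hull of the points $(q^i,-\log_q\|A_i\|)$ with $A_i\neq0$. The rank of a module over a domain always means its dimension after tensoring with the fraction field.

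\begin{intromain}
Let $\phi$ be any Drinfeld $\bA$-module as in \eqref{E:phi}, and let $a\in A\setminus\FF_q$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\DR$ is an isomorphism.
\item[(b)] $\DR$ is injective.
\item[(c)] $\phi$ is uniformizable.
\item[(d)] The cokernel of $\exp_\phi$ is finitely generated over $\bA$.
\item[(e)] $\Lambda_\phi$ has rank $r$ over $\bA$.
\item[(f)] $\phi[a]$ has rank $r\deg a$ over $\FF_q[t_1,\dots,t_s]$.
\item[(g)] Every $A_i$ whose point lies on the Newton polygon of $\phi_\theta$ is in $\TT^\times$.
\end{enumerate}
When they hold, $A_r\in\TT^\times$ and $\Lambda_\phi$ is free of rank $r$.
\end{intromain}

\begin{remark}
(a) The introduction of \cite{GP} leaves open the possibility of a uniformizable module whose lattice is not free. The theorem excludes it. (b) Uniformizability and maximal rank of $\phi[\theta]$ are required together in \cite[Thm.~7.1.1(d)]{GP}, whereas each suffices alone. (c) If $A_r\in\TT^\times$, then $\phi$ has a rigid analytic trivialization if and only if $\Lambda_\phi$ is free of rank $r$ \cite[Cor.~6.2.10]{GP}. So the conditions are also equivalent to $A_r$ being a unit and $\phi$ being rigid analytically trivial. (d) We prove the equivalence of (a)--(e) for abelian Anderson modules of every dimension as well (Theorem~\ref{T:anderson}).
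\end{remark}

\subsection{Period lattices}
The next theorem holds whether or not $\phi$ is uniformizable, and also in higher dimension. For an $\bA$-module $L$ we put $L^*=\Hom_\bA(L,\bA)$.

\begin{introimage}
The $\bA$-module $\Lambda_\phi$ is finitely generated and reflexive, of rank at most~$r$. There is a canonical submodule $N_\phi\subseteq\Lambda_\phi^*$, with $N_\phi^*=\Lambda_\phi$, such that the image of $\DR$ is $\TT\otimes_\bA N_\phi$. In particular $\coker\DR\cong\TT\otimes_\bA(N_\phi^{**}/N_\phi)$.
\end{introimage}

There is no further restriction on the isomorphism classes of these modules.

\begin{introreal}
Let $s\geqslant1$, and let $N$ be a torsion-free $\bA$-module generated by $n\geqslant1$ elements. There is a Drinfeld $\bA$-module $\phi$ of rank $n+2$, with leading coefficient in $\TT^\times$, such that $N_\phi\cong N$ and $\Lambda_\phi\cong N^*$.
\end{introreal}

It follows that for $s\leqslant1$ every period lattice is free and every de Rham map is surjective, while both statements fail for each $s\geqslant2$ (Corollary~\ref{C:sharp}). The construction uses a product expansion for exponentials, the lack of which is noted as an obstacle in \cite[\S1.2]{GP}. The expansion also shows which lattices in $\TT$ come from uniformizable Drinfeld modules (Theorem~\ref{T:lattices}).

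\subsection{Outline of the paper}
In \S\ref{S:prelim} we study systems of $\tau$-difference equations by descent to $\FF_q[t_1,\dots,t_s]$. In \S\ref{S:newton} we determine which scalar equations are always solvable. The image of the de Rham map is computed in \S\ref{S:derham}, and Theorem~\ref{T:main} is proved in \S\ref{S:criteria}. We construct exponentials from lattices in \S\ref{S:lattices}. Theorem~\ref{T:real} and some examples are in \S\ref{S:examples}.

\section{Notation and preliminaries}\label{S:prelim}

\subsection{Table of notation}
We use the following symbols.
\smallskip

\begin{tabular}{l@{\quad}p{3.8in}}
$\Ci$ & the completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$.\\
$\oFq$ & the algebraic closure of $\FF_q$ in $\Ci$, identified with the residue field.\\
$R$, $\bA$ & $\FF_q[\ut]$ and $A[\ut]$, where $\ut=(t_1,\dots,t_s)$.\\
$\TT$, $\TTz$ & the Tate algebras over $\Ci$ in $\ut$ and in $\ut,z$.\\
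$f^{(n)}$ & $\tau^n(f)$.\\
$\bar f$ & the reduction in $\oFq[\ut]$ of $f\in\TT$ with $\|f\|\leqslant1$.
\end{tabular}

\subsection{Tate algebras}
We use the following standard facts (see \cite{BGR}). The ring $\TT$ is a noetherian domain, its norm is multiplicative, and every submodule of $\TT^m$ is closed. An element $f$ is a unit if and only if $\|f-f(0)\|<\|f\|$. The ring $\TT$ is flat over $\Ci[\ut]$, because the two rings have the same completions at the maximal ideals of $\TT$. Hence it is flat over $R$ and over $\bA$. For a maximal ideal $\fm$ of $R$ we have $\TT/\fm\TT=\Ci\otimes_{\FF_q}R/\fm$, so $\TT$ is faithfully flat over $R$.

The map $\tau-1$ on $\TT$ has kernel $R$. It is surjective, as one sees by taking a root of $X^q-X=y$ of smallest absolute value for each coefficient $y$. All statements about the pair $(\TT,R)$ apply also to $(\TTz,R[z])$.

The proof of the next lemma uses the limit and trace argument of \cite[Prop.~3.3.9]{Pap} and \cite[\S6.2]{GP}. See \cite[\S1]{Mor} for an algebraic counterpart.

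\begin{lemma}\label{L:descent}
Let $W\subseteq\TT^m$ be a $\TT$-submodule with $\tau(W)\subseteq W$, and let $W_0=W\cap R^m$. Then $W=\TT W_0\cong\TT\otimes_RW_0$.
\end{lemma}

\begin{proof}
Choose an $\FF_q$-linear projection $\pi$ of $R^m$ onto $W_0$. It extends to a continuous $\Ci$-linear idempotent on $\TT^m$, which commutes with $\tau$ and takes values in $\TT W_0$. It suffices to show that the closed $\tau$-stable $\Ci$-subspace $W'=W\cap\ker\pi$ is zero.

If not, take $w\in W'$ of norm $1$, and choose $\ell$ such that $\bar w$ has coefficients in $\FF_{q^\ell}$. Then $\bar w=\lim_nw^{(n\ell)}\in W'$. For a suitable $c\in\FF_{q^\ell}$, the trace $\sum_{i=0}^{\ell-1}(c\bar w)^{(i)}$ is a nonzero element of $W'\cap R^m=W_0\cap\ker\pi=0$, a contradiction. The last isomorphism follows from flatness.
\end{proof}

\subsection{$\tau$-difference equations}
Fix $P=\sum_jP_j\tau^j\in\Mat_d(\TT[\tau])$ with $P_0\in\GL_d(\TT)$. It acts $R$-linearly on the columns $\TT^d$. Put
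\[
V=\ker P,\qquad E=\Mat_{1\times d}(\TT[\tau]),\qquad M(P)=E/EP.
\]

\begin{lemma}\label{L:flat}
The $\TT$-module $M(P)$ is flat and has finite rank. If $d=1$, its rank is $\deg_\tau P$. Moreover $V=\Hom_{\TT[\tau]}(M(P),\TT)$ and $\coker P=\Ext^1_{\TT[\tau]}(M(P),\TT)$.
\end{lemma}

\begin{proof}
Let $I$ be an ideal of $\TT$. Right multiplication by $P$ is injective on $E/IE$, since it sends a lowest term $x\tau^j$ to the lowest term $xP_0^{(j)}\tau^j$. Taking $I=0$ gives a free resolution $0\to E\to E\to M(P)\to0$, and hence the last assertion. For general $I$ we obtain $\Tor_1^{\TT}(\TT/I,M(P))=0$, which is flatness. Injectivity also shows that the elements of $E$ of degree at most $j$ span a submodule of $M(P)$ of rank at most $d\deg_\tau P$, for every $j$. For $d=1$, division by $P$ over the fraction field gives the exact rank.
\end{proof}

We call the rank $r$ of $M(P)$ the \emph{order} of $P$. Restriction to $V$ defines a $\TT[\tau]$-linear map $\ev\colon M(P)\to\Hom_R(V,\TT)$. We set
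\[
N(P)=\{D|_V\mid D\in E,\ D(V)\subseteq R\}\subseteq V^*=\Hom_R(V,R).
\]

\begin{proposition}\label{P:solutions}
The $R$-module $V$ is finitely generated and reflexive, of rank at most $r$, and $V=N(P)^*$. The image of $\ev$ in $\Hom_R(V,\TT)=\TT\otimes_RV^*$ is $\TT\otimes_RN(P)$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_m\in V$ be linearly independent over $R$, and define $\epsilon\colon M(P)\to\TT^m$ by $\epsilon(D)=(D(v_i))_i$. By Lemma~\ref{L:descent} its image is $W=\TT\otimes_RW_0$ with $W_0\subseteq R^m$. If $b\in R^m$ is orthogonal to $W_0$, then $D(\sum b_iv_i)=0$ for all $D\in E$, so $b=0$. Thus $W_0$ has rank $m$, and $m\leqslant r$.

Now take $m$ maximal. Every $v\in V$ satisfies $av\in\sum Rv_i$ for some nonzero $a\in R$, so $D(v)=0$ for $D\in\ker\epsilon$. Therefore
\[
V=\Hom_{\TT[\tau]}(\TT\otimes_RW_0,\TT)=\Hom_R(W_0,R).
\]
The dual of a finitely generated module over a noetherian domain is finitely generated and reflexive. Under this identification, $\ev$ is $\epsilon$ followed by the inclusion $\TT\otimes W_0\subseteq\TT\otimes W_0^{**}$. Finally $D(V)\subseteq R$ if and only if $\epsilon(D)\in W_0$, so $N(P)$ is the image of $W_0$ in $W_0^{**}$.
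\end{proof}

The implication (b) $\Rightarrow$ (c) below is a version in several variables of the count of torsion points behind \cite[Thm.~4]{And}.

\begin{theorem}\label{T:systems}
The following are equivalent.
\begin{enumerate}
\item[(a)] $P\colon\TT^d\to\TT^d$ is surjective.
\item[(b)] $\coker P$ is finitely generated over $R$.
\item[(c)] $V$ has rank $r$.
\item[(d)] $V$ is free of rank $r$, $N(P)=V^*$, and $\ev$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and write $M=M(P)$. Let $M_j\subseteq M$ be the image of the elements of degree at most $j$, and fix $j$ such that $M_j$ has rank $r$. Choose $g\in\TT$ of norm $1$ such that $gM_{j+1}\subseteq M_j$ and $M_j[1/g]$ is free. Applying $\tau^i$ gives $g^{(i)}M_{j+i+1}\subseteq M_{j+i}$. Hence $M$ becomes free of rank $r$ once all $g^{(i)}$, $i\geqslant0$, are inverted.

Choose a nonzero $h\in R$, divisible by $\bar g$ in $\oFq[\ut]$, such that $V[1/h]$ and $(\coker P)[1/h]$ are free. Let $\fm$ be a maximal ideal of $R$ not containing $h$, and let $\kappa=R/\fm$. After inverting $h$, all terms of
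\[
0\to V\to\TT^d\to\TT^d\to\coker P\to0
\]
are flat. The sequence therefore stays exact modulo $\fm$, and
\begin{equation}\label{E:fibre}
V/\fm V=\Hom_{\TT[\tau]}(M/\fm M,\Ci\otimes_{\FF_q}\kappa).
\end{equation}
As $\bar g$ vanishes at no zero of $\fm$, the element $g$ and all its twists are units in $\Ci\otimes\kappa$. So $M/\fm M$ is free of rank $r$ over this ring. Since $P_0$ is invertible, $\tau M=M$. Thus $\tau$ is a bijective $q$-semilinear map on the finite-dimensional $\Ci$-vector space $M/\fm M$. By Lang's theorem~\cite{Lang56}, such a space has a basis of fixed vectors. Hence $M/\fm M\cong\Ci\otimes\kappa^r$ compatibly with $\tau$, and \eqref{E:fibre} gives $V/\fm V\cong\kappa^r$. This proves (c).

Assume (c). Then $\ev\colon M\to\TT\otimes N(P)$ is a surjection between torsion-free modules of rank $r$, so it is bijective. By Lemma~\ref{L:flat} and faithful flatness, $N(P)$ is flat. It is thus projective, and it is free by the Quillen--Suslin theorem~\cite[Thm.~XXI.3.7]{Lang}. Since $V=N(P)^*$, we obtain (d).

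Finally (d) gives $M\cong(\TT[\tau]/\TT[\tau](\tau-1))^r$. By Lemma~\ref{L:flat}, $\coker P\cong(\TT/(\tau-1)\TT)^r=0$.
\end{proof}

\section{Newton polygons of operators}\label{S:newton}

\subsection{Regular operators}
We call $P=\sum a_i\tau^i\in\TT[[\tau]]$ \emph{entire} if $\|a_i\|^{1/q^i}\to0$, and use the same term for matrices. For entire $P$ put
\[
\mu_P(\rho)=\max_i\|a_i\|\rho^{q^i},\qquad P^\circ=\sum a_i(0)\tau^i\in\Ci[[\tau]].
\]
Then $\|P(x)\|\leqslant\mu_P(\|x\|)$. If $P\neq0$, then $\mu_P$ is an increasing homeomorphism of $[0,\infty)$. An index attaining the maximum is \emph{dominant at $\rho$}. We denote the largest one by $i_P(\rho)$, and call the corresponding $a_i$ the \emph{top coefficient at $\rho$}.

\begin{definition}
An entire operator $P$ with $a_0\neq0$ is \emph{regular at $\rho>0$} if $a_i\in\TT^\times$ for every $i$ dominant at $\rho$. Equivalently, $\mu_{P-P^\circ}(\rho)<\mu_P(\rho)$. It is \emph{regular} if it is regular at all $\rho>0$.
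\end{definition}

Thus condition (g) of Theorem~\ref{T:main} says that $\phi_\theta$ is regular.

\begin{lemma}\label{L:product}
Let $P$, $Q$ be nonzero entire operators, let $\rho>0$, and let $\rho'=\mu_Q(\rho)$.
\begin{enumerate}
\item[(a)] $PQ$ is entire, $\mu_{PQ}(\rho)=\mu_P(\rho')$, and $i_{PQ}(\rho)=i_P(\rho')+i_Q(\rho)$. The top coefficient of $PQ$ at $\rho$ is a unit if and only if those of $P$ at $\rho'$ and of $Q$ at $\rho$ are.
\item[(b)] If $P$ is regular at $\rho'$ and $Q$ is regular at $\rho$, then $PQ$ is regular at $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=\sum b_j\tau^j$. The term $a_ib_j^{(i)}\tau^{i+j}$ has size $\|a_i\|(\|b_j\|\rho^{q^j})^{q^i}\leqslant\mu_P(\rho')$ at $\rho$. Equality holds for $(i,j)=(i_P(\rho'),i_Q(\rho))$, and fails if either index is larger. This gives (a). Part (b) follows from (a) and $PQ-(PQ)^\circ=(P-P^\circ)Q+P^\circ(Q-Q^\circ)$.
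\end{proof}

A family $(\xi_j)$ in $\Ci^\times$ is \emph{orthogonal} if $|\sum c_j\xi_j|=\max|c_j\xi_j|$ for all finite sums with $c_j\in\FF_q$. An $\FF_q$-subspace of $\Ci$ that meets each ball in a finite set has an orthogonal basis: choose each $\xi_j$ of least absolute value outside the span of its predecessors.

\begin{proposition}\label{P:regular}
Let $P$ be regular.
\begin{enumerate}
\item[(a)] For each $y\in\TT$ there is $x\in\TT$ with $P(x)=y$ and $\mu_P(\|x\|)=\|y\|$. In particular $\|x\|\leqslant\|y\|/\|a_0\|$.
\item[(b)] Let $(\xi_j)$ be an orthogonal basis of the kernel $Z$ of $P^\circ$ on $\Ci$. There exist $u_j\in\ker P$ with $\|u_j-\xi_j\|<|\xi_j|$, and any such family is an $R$-basis of $\ker P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu=\mu_P=\mu_{P^\circ}$. For $y\in\Ci$, the Newton polygon of the entire function $P^\circ(X)-y$ gives a root $x$ with $\mu(|x|)=|y|$. Applying this to each coefficient proves (a) for $P^\circ$.

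Now let $0\neq y\in\TT$. The ratio $\mu_{P-P^\circ}/\mu$ is continuous and less than $1$, and its limit at $0$ is less than $1$. So it is bounded by some $\delta<1$ on $(0,\mu^{-1}(\|y\|)]$. Put $y_0=y$. Given $y_n$, choose $x_n$ with $P^\circ(x_n)=y_n$ and $\mu(\|x_n\|)=\|y_n\|$, and put $y_{n+1}=y_n-P(x_n)$. Then $\|y_{n+1}\|\leqslant\delta\|y_n\|$, and $x=\sum x_n$ satisfies (a).

For (b), we have $\|P(\xi_j)\|=\|(P-P^\circ)(\xi_j)\|<\mu(|\xi_j|)$, so the $u_j$ exist by (a). For $b_j\in R$, orthogonality gives $\|\sum b_ju_j\|=\max_{b_j\neq0}|\xi_j|$. Hence the $u_j$ are independent.

Let $0\neq v\in\ker P$. Since $\|P^\circ(v)\|<\mu(\|v\|)$, there is $x$ with $P^\circ(x)=P^\circ(v)$ and $\|x\|<\|v\|$. The coefficients of $v-x$ lie in the discrete set $Z$, so $v-x$ is a finite sum $\sum b_j\xi_j$ with $b_j\in R$. Thus $\|v\|$ is one of the $|\xi_j|$, and $v-\sum b_ju_j$ is an element of $\ker P$ of smaller norm. Only finitely many $|\xi_j|$ lie below $\|v\|$, so induction finishes the proof.
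\end{proof}

\subsection{A criterion for surjectivity}

\begin{theorem}\label{T:newton}
Let $P=a_0+\dots+a_r\tau^r\in\TT[\tau]$ with $a_0\in\TT^\times$ and $a_r\neq0$. The conditions of Theorem~\ref{T:systems} hold if and only if $P$ is regular.
\end{theorem}

\begin{proof}
A regular operator is surjective by Proposition~\ref{P:regular}. Conversely, suppose that $V=\ker P$ has rank $r$. Let $\rho_1<\dots<\rho_k$ be the positive radii with at least two dominant indices. There are $0=i_0<\dots<i_k=r$ such that $i_{\ell-1}$ and $i_\ell$ are the smallest and largest dominant indices at $\rho_\ell$. The norm of a nonzero element of $V$ is one of the $\rho_\ell$. So the $R$-modules $V_0=0$ and $V_\ell=\{v\in V\mid\|v\|\leqslant\rho_\ell\}$ filter $V$.

Fix $\ell$. Choose $\alpha,\beta\in\Ci$ with $|\alpha|=\rho_\ell$ and $|\beta|=\mu_P(\rho_\ell)$, and let
\[
Q=\sum_{i=i_{\ell-1}}^{i_\ell}c_i\tau^i\in\oFq[\ut][\tau]
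\]
be the reduction of $\beta^{-1}P\alpha$. The map $v\mapsto\overline{v/\alpha}$ embeds $V_\ell/V_{\ell-1}$ in the kernel of $Q$ on $\oFq[\ut]$. For $i$ dominant at $\rho_\ell$, the coefficient $a_i$ is a unit if and only if $c_i$ is constant.

Fix a monomial order. Let $\ut^\gamma$ be the largest monomial occurring in any $c_i$, and let $c_i'$ be its coefficient in $c_i$. If $x\in\ker Q$ has leading term $\xi\ut^\nu$, then the coefficient of $\ut^{\gamma+\nu}$ in $Q(x)$ is $\sum c_i'\xi^{q^i}$, which must vanish. The solutions $\xi$ form an $\FF_q$-vector space of dimension $\delta\leqslant i_\ell-i_{\ell-1}$, and equality requires $c'_{i_{\ell-1}}\neq0$. Filtering by leading monomials shows that the elements of $\ker Q$ of total degree at most $n$ form a space of dimension at most $\delta\binom{n+s}{s}$. On the other hand, $m$ elements of degree at most $n_0$ that are independent over $R$ give a subspace of dimension $m\binom{n-n_0+s}{s}$. Letting $n\to\infty$, we find that $V_\ell/V_{\ell-1}$ has rank at most $\delta$.

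Since the ranks add up to $r$, we have $\delta=i_\ell-i_{\ell-1}$ for each $\ell$. So $\ut^\gamma$ occurs in $c_{i_{\ell-1}}$. If $a_{i_{\ell-1}}$ is a unit, it follows that $\gamma=0$. Then all coefficients dominant at $\rho_\ell$ are units, including $a_{i_\ell}$. As $a_0$ is a unit, induction on $\ell$ shows that $P$ is regular.
\end{proof}

\section{The de Rham map}\label{S:derham}

In this section $\phi$ is an \emph{Anderson $\bA$-module} of any dimension $d$ (see \cite{Dem}, \cite{Gez}). This is an $R$-algebra map $\phi\colon\bA\to\Mat_d(\TT[\tau])$ with $\phi_\theta=\sum A_j\tau^j$ and $(A_0-\theta)^d=0$. We put
\[
\Delta_\phi=\phi_\theta-z\in\Mat_d(\TTz[\tau]).
\]
Its constant term is invertible, because $\theta-z\in\TTz^\times$. We let $r$ be the order of $\Delta_\phi$. For a Drinfeld module this is the rank.

\subsection{Anderson generating functions}
We first recall the exponential. Take a power $e\geqslant d$ of $q$ and put $a=\theta^e$. Then $A_0^e=a$, so $\|A_0^{-n}\|=O(q^{-n})$ and $\phi_a=a+\sum_{j=1}^\ell C_j\tau^j$. The equation $\exp_\phi a=\phi_a\exp_\phi$ for $\exp_\phi=\sum\alpha_i\tau^i$ reads
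\[
(a^{q^i}-a)\alpha_i=\sum_{j=1}^{\min(i,\ell)}C_j\alpha_{i-j}^{(j)}.
\]
It has a unique solution with $\alpha_0=1$, and uniqueness gives $\phi_\theta\exp_\phi A_0^{-1}=\exp_\phi$. The numbers $\beta_i=\|\alpha_i\|^{1/q^i}$ satisfy $\beta_i\leqslant|a|^{-1}C^{1/q^i}\max_{1\leqslant j\leqslant\ell}\beta_{i-j}$ for a constant $C$, so $\exp_\phi$ is entire.

An entire operator with constant term $1$ differs from the identity by a contraction on every sufficiently small ball about $0$. It therefore maps that ball isometrically onto itself. We let $\theta\in\bA$ act by $A_0$ on the source of $\exp_\phi$ and by $\phi_\theta$ on its target, and put $\Lambda_\phi=\ker\exp_\phi$. The Anderson generating function of $x\in\TT^d$ is
\[
f_x=\sum_{n\geqslant0}\exp_\phi(A_0^{-n-1}x)z^n\in\TTz^d.
\]
The next lemma is a standard argument of Anderson; compare \cite[Thm.~4.3.2]{GP}, \cite[\S3]{GM}, and \cite[\S3]{Gaz}. We regard $R[z]$-modules as $\bA$-modules through the isomorphism $z\mapsto\theta$.

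\begin{lemma}\label{L:agf}
The map $\lambda\mapsto f_\lambda$ and the inclusion $\TT^d\subseteq\TTz^d$ induce isomorphisms of $\bA$-modules $\Lambda_\phi\cong\ker\Delta_\phi$ and $\coker\exp_\phi\cong\coker\Delta_\phi$.
\end{lemma}

\begin{proof}
We have $\Delta_\phi(f_x)=\exp_\phi(x)$ and $f_{A_0x}=\exp_\phi(x)+zf_x$. The map $x\mapsto f_x$ is injective, since $\exp_\phi$ is injective near $0$.

Suppose that $g=\sum y_nz^n\in\TTz^d$ has $\Delta_\phi(g)\in\TT^d$. Then $\phi_\theta(y_{n+1})=y_n$ for all $n$. For large $n$ we can write $y_n=\exp_\phi(x_n)$ with $x_n\to0$, and then $A_0x_{n+1}=x_n$ for large $n$. So $x=A_0^{n+1}x_n$ is eventually independent of $n$, and $g=f_x$. This proves the first isomorphism and the injectivity of the second map.

The second map is linear because $\phi_\theta(y)-zy=\Delta_\phi(y)$. The image of $\Delta_\phi$ contains a ball about $0$, as $\Delta_\phi(A_0-z)^{-1}$ has constant term $1$. Hence every class in $\coker\Delta_\phi$ contains a polynomial $\sum y_nz^n$, and so contains $\sum\phi_{\theta^n}(y_n)\in\TT^d$.
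\end{proof}

\subsection{Quasi-periodic operators}\label{SS:quasi}
Let $E=\Mat_{1\times d}(\TT[\tau])$, regarded as a $\TT[z]$-module by $z\cdot\eta=\eta\phi_\theta$. Then $M(\Delta_\phi)=\TTz\otimes_{\TT[z]}E$. We put
\[
H^*_{\DR}(\phi)=\tau E/(z-\theta)\tau E.
\]
For $\eta\in\tau E$ there is a unique row of series $F_\eta$, without constant term, such that
\begin{equation}\label{E:quasi}
F_\eta A_0-\theta F_\eta=\eta\exp_\phi.
\end{equation}
Indeed, its $i$-th coefficient is that of $\eta\exp_\phi$ multiplied by $(A_0^{(i)}-\theta)^{-1}$. This inverse has norm at most $C^{q^i}$ for a constant $C$, so $F_\eta$ is entire. By \eqref{E:quasi}, $F_\eta$ is $\bA$-linear on $\Lambda_\phi$. Also $F_{(z-\theta)\eta}=\eta\exp_\phi$ vanishes on $\Lambda_\phi$. So $\DR([\eta])=F_\eta|_{\Lambda_\phi}$ defines a $\TT$-linear map $H^*_{\DR}(\phi)\to\Hom_\bA(\Lambda_\phi,\TT)$.

Since $F_\eta$ has no constant term, $\theta^nF_\eta(A_0^{-n}x)\to0$. Iterating \eqref{E:quasi} gives the familiar formula (cf.\ \cite[Prop.~5.3.2]{GP})
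\begin{equation}\label{E:special}
F_\eta(x)=\sum_{n\geqslant0}\theta^n\eta\bigl(\exp_\phi(A_0^{-n-1}x)\bigr)=\eta(f_x)\big|_{z=\theta}.
\end{equation}

\subsection{The image of the de Rham map}
Let $N_\phi\subseteq\Lambda_\phi^*$ correspond to $N(\Delta_\phi)$ under Lemma~\ref{L:agf}. To use \eqref{E:special} we must pass from $|z|\leqslant1$ to $z=\theta$. As in \cite[\S3.1]{ABP}, we use the fact that $\tau$ enlarges radii of convergence.

\begin{theorem}\label{T:image}
The $\bA$-module $\Lambda_\phi$ is finitely generated and reflexive, of rank at most $r$, and $N_\phi^*=\Lambda_\phi$. The image of $\DR$ is $\TT\otimes_\bA N_\phi$. In particular $\coker\DR\cong\TT\otimes_\bA(N_\phi^{**}/N_\phi)$.
\end{theorem}

\begin{proof}
The first sentence follows from Proposition~\ref{P:solutions} and Lemma~\ref{L:agf}. Let $\lambda_1,\dots,\lambda_m$ be a maximal independent family in $\Lambda_\phi$, and put $\epsilon(\eta)=(\eta(f_{\lambda_i}))_i\in\TTz^m$ for $\eta\in E$. By the proof of Proposition~\ref{P:solutions},
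\[
\TTz\,\epsilon(E)=\TTz W_0,
\]
where $W_0\subseteq R[z]^m$ is the image of $N(\Delta_\phi)$ under evaluation at the $f_{\lambda_i}$.

For $n\geqslant0$ let $B_n\subseteq\TTz$ be the Tate algebra of the polydisc $|t_i|\leqslant1$, $|z|\leqslant q^{1/q^n}$. Then $\tau$ maps $B_{n+1}$ isomorphically onto $B_n$. The coefficient of $z^j$ in $f_{\lambda_i}$ is $O(q^{-j})$, so $\epsilon(E)\subseteq B_1^m$ and $\epsilon(\tau E)\subseteq B_0^m$. Put
\[
Y_n=B_n\,\epsilon(\tau E),\qquad Y_n'=B_nW_0.
\]
For $n\geqslant1$ the matrix $A_0-z$ is invertible over $B_n$, so the equations $\Delta_\phi(f_{\lambda_i})=0$ give $Y_n=B_n\,\epsilon(E)$. It follows that
\begin{equation}\label{E:twist}
\tau(Y_{n+1})=Y_n,\qquad\tau(Y'_{n+1})=Y'_n,\qquad\TTz Y_0=\TTz Y_0'.
\end{equation}

Let $I\subseteq B_0$ be the annihilator of the finitely generated module
\[
(Y_0+Y_0')/Y_0\oplus(Y_0+Y_0')/Y_0'.
\]
The ring $\TTz$ is flat over $B_0$, being the algebra of an affinoid subdomain \cite[\S7.3.2]{BGR}. So the last equality in \eqref{E:twist} gives $I\TTz=\TTz$. Write $1=\sum h_jg_j$ with $g_j\in I$, and approximate the $h_j\in\TTz$ by polynomials. This produces $g\in I$ with $\|1-g\|<1$. The Gauss norm of $1-g$ in $B_n$ tends to $\|1-g\|$, so $g\in B_n^\times$ for large $n$. For such $n$ we have $Y_n=Y_n'$, and applying $\tau^n$ gives $Y_0=Y_0'$.

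Now set $z=\theta$. Evaluation at the $\lambda_i$ embeds $\Hom_\bA(\Lambda_\phi,\TT)$ in $\TT^m$. By \eqref{E:special} it identifies the image of $\DR$ with $Y_0|_{z=\theta}$, and it identifies $\TT N_\phi$ with $Y_0'|_{z=\theta}$. The theorem follows because $\TT$ is flat over $\bA$.
\end{proof}

\section{Uniformizability criteria}\label{S:criteria}

\subsection{Drinfeld modules}

\begin{theorem}\label{T:main}
Let $\phi$ be any Drinfeld $\bA$-module as in \eqref{E:phi}, and let $a\in A\setminus\FF_q$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\DR$ is an isomorphism.
\item[(b)] $\DR$ is injective.
\item[(c)] $\phi$ is uniformizable.
\item[(d)] $\coker\exp_\phi$ is finitely generated over $\bA$.
\item[(e)] $\Lambda_\phi$ has rank $r$ over $\bA$.
\item[(f)] $\phi[a]$ has rank $r\deg a$ over $R$.
\item[(g)] $\phi_\theta$ is regular.
\end{enumerate}
When they hold, $A_r\in\TT^\times$ and $\Lambda_\phi$ is free of rank $r$.
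\end{theorem}

\begin{proof}
Since $\theta-z$ is a unit of norm $|\theta|$, the operator $\Delta_\phi$ is regular if and only if $\phi_\theta$ is. Apply Theorems~\ref{T:systems} and~\ref{T:newton} to $\Delta_\phi$. By Lemma~\ref{L:agf}, conditions (c), (d), (e), and (g) are equivalent, and they imply that $\Lambda_\phi$ is free of rank $r$ with $N_\phi=\Lambda_\phi^*$. They also imply $A_r\in\TT^\times$, because the index $r$ is dominant at large radii.

Under these conditions $\DR$ is onto $\Hom_\bA(\Lambda_\phi,\TT)\cong\TT^r$ by Theorem~\ref{T:image}. The relation $\tau^j\phi_\theta-\theta\tau^j$ has leading term $A_r^{(j)}\tau^{j+r}$, so $H^*_{\DR}(\phi)$ is free on $\tau,\dots,\tau^r$. Hence (a) holds, and (a) implies (b). For arbitrary $\phi$, the same observation over the fraction field of $\TT$ shows that $H^*_{\DR}(\phi)$ has rank $r$. So (b) forces $\Lambda_\phi$ to have rank at least $r$, and Theorem~\ref{T:image} gives (e).

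If (c) holds, then $\phi_a\exp_\phi=\exp_\phi a$ shows that $\phi_a$ is surjective, and Theorem~\ref{T:systems} gives (f). Conversely, (f) implies that $\phi_a$ is regular, by Theorem~\ref{T:newton}. Given $y\in\TT$, Proposition~\ref{P:regular}(a) then provides $y_n$ with $\phi_{a^n}(y_n)=y$ and $\|y_n\|\leqslant|a|^{-n}\|y\|$. For large $n$ we have $y_n=\exp_\phi(x)$ for some $x$, and so $y=\exp_\phi(a^nx)$. This proves (c).
\end{proof}

\subsection{Anderson modules}
We call an Anderson $\bA$-module \emph{abelian} if $E$ is finitely generated and projective over $\TT[z]$. The rank of $E$ is then $r$. We call it \emph{rigid analytically trivial} if $\TTz\otimes_{\TT[z]}E$ has a basis fixed by $\tau$. For $s=0$, uniformizability criteria of the following kind are due to Anderson~\cite[Thm.~4]{And} and, in the non-abelian case, to Maurischat~\cite[Thm.~8.1]{Mau}. B\"ockle and Hartl~\cite{BH} treat families of a different type, in which Frobenius moves the parameters.

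\begin{theorem}\label{T:anderson}
For any Anderson $\bA$-module $\phi$, conditions \textup{(c)}, \textup{(d)}, and \textup{(e)} of Theorem~\ref{T:main} are equivalent to each other and to rigid analytic triviality. They imply that $\Lambda_\phi$ is free of rank $r$ and that $\DR$ is surjective. If $\phi$ is abelian, they are also equivalent to \textup{(a)} and to \textup{(b)}.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:systems} to $\Delta_\phi$. Its condition (d) implies rigid analytic triviality, which implies its condition (c) by Lemma~\ref{L:flat}. The first two assertions now follow from Lemma~\ref{L:agf} and Theorem~\ref{T:image}.

If $\phi$ is abelian, then $\tau E$ is projective of rank $r$, being the twist of $E$ by an automorphism of $\TT[z]$. So $H^*_{\DR}(\phi)$ is projective of rank $r$ over $\TT$. A surjection from it onto $\TT^r$ is bijective, which gives (c) $\Rightarrow$ (a). Comparing ranks gives (b) $\Rightarrow$ (e).
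\end{proof}

\section{Exponentials of lattices}\label{S:lattices}

\subsection{Product expansions}
The expansion below is a product in $\TT[[\tau]]$. It follows the classical factorization of an additive polynomial along a flag of its roots (see \cite[Ch.~1]{Goss}). Pellarin~\cite{Pel} has used such an infinite product for the Carlitz exponential.

\begin{definition}
A \emph{unit space} is an $\FF_q$-subspace $U\subseteq\TT$ that meets each ball in a finite set and whose nonzero elements are all units.
\end{definition}

Let $U$ be a unit space. Choose a basis $u_1,u_2,\dots$ with each $u_n$ of least norm outside the span $U_{n-1}$ of its predecessors. Define $e_0=1$ and
\begin{equation}\label{E:product}
w_n=e_{n-1}(u_n),\qquad e_n=\Bigl(1-\frac{w_n}{w_n^{(1)}}\tau\Bigr)e_{n-1}.
\end{equation}

\begin{proposition}\label{P:eU}
Each $w_n$ is a unit, and the $e_n$ converge to a regular operator $e_U$ with the following properties.
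\begin{enumerate}
\item[(a)] $e_U$ is surjective on $\TT$, with kernel $RU\cong R\otimes_{\FF_q}U$.
\item[(b)] $\mu_{e_U}(\rho)=\rho\prod_{0\neq u\in U}\max(1,\rho/\|u\|)$, and $i_{e_U}(\rho)=\dim\{u\in U\mid\|u\|\leqslant\rho\}$.
\item[(c)] Every entire operator $D$ vanishing on $U$ equals $He_U$ for an entire operator $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Evaluation at $0$ commutes with $\tau$ and is isometric on $U$. Suppose that $e_{n-1}$ is regular and vanishes on $U_{n-1}$. Comparing degrees gives
\[
e_{n-1}^\circ(X)=X\prod_{0\neq u\in U_{n-1}}\bigl(1-X/u(0)\bigr).
\]
Write $\mu=\mu_{e_{n-1}}=\mu_{e_{n-1}^\circ}$. For $u\in U_{n-1}$ we have $|u_n(0)-u(0)|=\|u_n\|\geqslant\|u\|$, and hence $|w_n(0)|=\mu(\|u_n\|)$. The element
\[
w_n-w_n(0)=(e_{n-1}-e_{n-1}^\circ)(u_n)+e_{n-1}^\circ(u_n-u_n(0))
\]
has smaller norm. So $w_n$ is a unit of norm $\mu(\|u_n\|)$. The operator $e_n$ vanishes on $U_n$, and it is regular by Lemma~\ref{L:product}.

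If $U$ is finite, the process stops. Otherwise $\|u_n\|\to\infty$. Since $\mu(\rho)/\rho$ is nondecreasing, for $\rho<\|u_n\|$ we have
\[
\mu_{e_n-e_{n-1}}(\rho)=\|w_n\|^{1-q}\mu(\rho)^q\leqslant(\rho/\|u_n\|)^{q-1}\mu(\rho).
\]
Thus $\mu_{e_n}(\rho)$ is eventually constant, and $(e_n)$ converges at every radius to an entire operator $e_U$. For large $n$ we have $\mu_{e_U-e_n}(\rho)<\mu_{e_n}(\rho)$, so $e_U$ is regular. Moreover $e_U^\circ(X)=X\prod_{0\neq u\in U}(1-X/u(0))$. This gives (b), and (a) follows from Proposition~\ref{P:regular} with $\xi_j=u_j(0)$.

For (c), suppose first that an entire operator $D'$ kills a unit $w$. Write $D'w=\sum d_i\tau^i$, so that $\sum d_i=0$. Then $D'w=(\sum d_i'\tau^i)(1-\tau)$ with $d_i'=-\sum_{j>i}d_j$, and $\sum d_i'\tau^i$ is entire. Hence $D'$ is an entire left multiple of $w(1-\tau)w^{-1}=1-(w/w^{(1)})\tau$.

By induction, $D=H_ne_n$ with $H_n$ entire, and $\mu_{H_n}\circ\mu_{e_n}=\mu_D$. The $H_n$ converge coefficientwise to $H=De_U^{-1}=\sum h_i\tau^i\in\TT[[\tau]]$. So $\|h_i\|\mu_{e_U}(\rho)^{q^i}\leqslant\mu_D(\rho)$ for all $i$ and $\rho$, and $H$ is entire.
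\end{proof}

\subsection{Uniformization}
The next proposition is an analogue over $\TT$ of the analytic and Tate uniformizations of Drinfeld~\cite[\S3, \S7]{Dri}. The operator $\psi_\theta$ need not be regular.

\begin{proposition}\label{P:quotient}
Let $\psi_\theta\in\TT[\tau]$ have degree $k\geqslant0$, constant term $\theta$, and leading coefficient in $\TT^\times$. Let $U$ be a unit space such that $\psi_\theta(U)$ is a subspace of $U$ of finite codimension $n$, and such that $\|\psi_\theta(u)\|=\mu_{\psi_\theta}(\|u\|)$ for all $u\in U$. Then $e_U\psi_\theta=\phi_\theta e_U$, where $\phi_\theta\in\TT[\tau]$ has degree $k+n$, constant term $\theta$, and leading coefficient in $\TT^\times$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:eU}(c), the equation holds for an entire operator $\phi_\theta$, whose constant term is $\theta$. Lemma~\ref{L:product} gives
\[
i_{\phi_\theta}(\mu_{e_U}(\rho))=i_{\psi_\theta}(\rho)+i_{e_U}(\mu_{\psi_\theta}(\rho))-i_{e_U}(\rho).
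\]
Now $\psi_\theta$ maps the elements of $U$ of norm at most $\rho$ bijectively to the elements of $\psi_\theta(U)$ of norm at most $\mu_{\psi_\theta}(\rho)$. By Proposition~\ref{P:eU}(b), the right side therefore equals $k+n$ for all large $\rho$. So $\phi_\theta$ is a polynomial of that degree. Its leading coefficient is a unit by Lemma~\ref{L:product}(a).
\end{proof}

We call $\lambda_1,\dots,\lambda_r\in\TT^\times$ \emph{admissible} if $|\sum a_i\lambda_i(0)|=\max|a_i\lambda_i(0)|$ for all $a_i\in A$.

\begin{theorem}\label{T:lattices}
The map $\phi\mapsto\Lambda_\phi$ is a bijection from the uniformizable Drinfeld $\bA$-modules of rank $r$ to the $\bA$-submodules of $\TT$ generated by an admissible family $\lambda_1,\dots,\lambda_r$. Moreover $\exp_\phi$ is the limit of the products \eqref{E:product} for $U=\sum A\lambda_i$.
\end{theorem}

\begin{proof}
For an admissible family, $U=\sum A\lambda_i$ is a unit space in which $\theta U$ has codimension $r$. Proposition~\ref{P:quotient} with $\psi_\theta=\theta$ gives a Drinfeld module $\phi$ of rank $r$ with $\exp_\phi=e_U$. By Proposition~\ref{P:eU}(a) it is uniformizable, with lattice $\sum\bA\lambda_i$.

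Conversely let $\phi$ be uniformizable. Then each $\phi_{\theta^n}$ is regular, by Theorem~\ref{T:main} and Lemma~\ref{L:product}. Given $\rho$, the operator $\exp_\phi\theta^{-n}$ is regular at $\rho$ for large $n$, since only its constant term is dominant. Hence $\exp_\phi=\phi_{\theta^n}\exp_\phi\theta^{-n}$ is regular.

The series $\exp_\phi^\circ$ is the exponential of the rank $r$ Drinfeld module $\phi_\theta^\circ$ over $\Ci$. Its lattice $Z$ has an $A$-basis $\xi_1,\dots,\xi_r$ of successive minima, for which $|\sum a_i\xi_i|=\max|a_i\xi_i|$ \cite[\S4]{Tag}. So the $\theta^j\xi_i$ form an orthogonal $\FF_q$-basis of $Z$. By Proposition~\ref{P:regular}(b) there are $\lambda_i\in\Lambda_\phi$ with $\|\lambda_i-\xi_i\|<|\xi_i|$, and the $\theta^j\lambda_i$ form an $R$-basis of $\Lambda_\phi$. The $\lambda_i$ are thus admissible generators. With $U=\sum A\lambda_i$ we have $\exp_\phi=He_U$ for an entire $H$. The product formula for $\exp_\phi^\circ$ and Proposition~\ref{P:eU}(b) give $\mu_{\exp_\phi}=\mu_{e_U}$. Therefore $\mu_H(\rho)=\rho$ for all $\rho$, and $H=1$.

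Finally, suppose that uniformizable modules $\phi$ and $\phi'$ have the same lattice. By the above and Proposition~\ref{P:eU}(c), $\exp_{\phi'}=H\exp_\phi$ and $\exp_\phi=H'\exp_{\phi'}$ with $H$, $H'$ entire. Then $H'H=1$, so $i_H=0$ at all radii by Lemma~\ref{L:product}. Hence $H=1$ and $\phi=\phi'$.
\end{proof}

\section{Applications and examples}\label{S:examples}

\subsection{Drinfeld modules with prescribed periods}
Let $s\geqslant1$. We apply Proposition~\ref{P:quotient} to a module without nonzero periods. Fix $c\in\Ci$ with $|c|=q^{1/2}$, and put
\[
\psi_\theta=\theta(1+ct_1\tau+\tau^2),\qquad\rho_1=|c|^{-1/(q-1)},\qquad\rho_2=|c|^{1/(q^2-q)}.
\]
For both $\psi_\theta$ and $\Delta_\psi$, the only dominant index is $0$ below $\rho_1$, is $1$ between $\rho_1$ and $\rho_2$, and is $2$ above $\rho_2$. Since $\rho_2/\rho_1\leqslant|c|^{3/2}<q$, we have $\rho_1<1<\rho_2<q\rho_1$. Fix elements $\zeta_1,\zeta_2,\ldots\in\oFq$ that are linearly independent over $\FF_q$.

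\begin{lemma}\label{L:psi}
\textup{(a)} If $\Delta_\psi(x)=\theta\sum_{j=1}^mb_j\zeta_j$ with $x\in\TTz$ and $b_j\in R[z]$, then $x=0$ and all $b_j=0$.

\textup{(b)} Let $y_1,\dots,y_n\in\TTz$. There are $u_i\in\TT$ with $u_i\equiv y_i$ modulo $\Delta_\psi(\TTz)$, such that the elements $\psi_{\theta^j}(u_i)$, for $j\geqslant0$ and $1\leqslant i\leqslant n$, form a basis of a unit space $U$. All nonzero elements of $U$ have norm greater than $\rho_2$.
\end{lemma}

\begin{proof}
(a) If $\|x\|\geqslant1$, then $\|\Delta_\psi(x)\|=\mu_{\psi_\theta}(\|x\|)\geqslant q|c|$. This is clear unless $\|x\|=\rho_2$. In that case the normalized reductions of $ct_1x^{(1)}$ and $x^{(2)}$ have different degrees in $t_1$, so they do not cancel. The right side of the equation has norm at most $q$, and hence $\|x\|<1$.

Now set $t_1=0$, and denote this specialization by a prime. The left side becomes an element of norm $q\|x'\|<q$. The right side has norm $q$ unless all $b_j'=0$. So $x$ and all $b_j$ are divisible by $t_1$. Dividing and repeating, we see that they are divisible by every power of $t_1$, and therefore vanish.

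(b) By Lemma~\ref{L:agf} we may assume that $y_i\in\TT$. Choose $\alpha_0\in\Ci$ with $\rho_2<|\alpha_0|<q\rho_1$. Each $\alpha_0\zeta_i$ lies in $\Delta_\psi(\TTz)$, because
\[
x\mapsto(\theta-z)^{-1}\bigl(\alpha_0\zeta_i-\theta ct_1x^{(1)}-\theta x^{(2)}\bigr)
\]
is a contraction of the closed ball of radius $|\alpha_0|/q<\rho_1$. The same is then true of $\psi_{\theta^\ell}(\alpha_0\zeta_i)$, as $\psi_\theta$ commutes with $\Delta_\psi$.

Put $\alpha_{\ell+1}=\theta\alpha_\ell^{q^2}$, so that $|\alpha_\ell|$ increases strictly to infinity. For $\zeta\in\oFq^\times$,
\[
\|x-\alpha_\ell\zeta\|<|\alpha_\ell|\quad\Longrightarrow\quad\|\psi_\theta(x)-\alpha_{\ell+1}\zeta^{q^2}\|<|\alpha_{\ell+1}|.
\]
Choose $\ell$ with $|\alpha_\ell|>\max\|y_i\|$, and let $u_i=y_i+\psi_{\theta^\ell}(\alpha_0\zeta_i)$. Then $\psi_{\theta^j}(u_i)$ equals $\alpha_{\ell+j}\zeta_i^{q^{2(\ell+j)}}$ up to a term of smaller norm. A nontrivial $\FF_q$-linear combination of these elements is thus a unit of norm $|\alpha_{\ell+j}|$, where $j$ is the largest exponent that occurs.
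\end{proof}

\begin{theorem}\label{T:real}
Let $s\geqslant1$, and let $N$ be a torsion-free $\bA$-module generated by $n\geqslant1$ elements. There is a Drinfeld $\bA$-module $\phi$ of rank $n+2$, with leading coefficient in $\TT^\times$, such that $N_\phi\cong N$ and $\Lambda_\phi\cong N^*$.
\end{theorem}

\begin{proof}
Regard $N$ as an $R[z]$-module, and write $N=R[z]^n/G\,R[z]^m$ with $G\in\Mat_{n\times m}(R[z])$. Then $N^*$ is the module of rows $b\in\Mat_{1\times n}(R[z])$ with $bG=0$.

Apply Lemma~\ref{L:psi}(b) to $y_i=\theta\sum_jG_{ij}\zeta_j$. The resulting space $U$ satisfies the hypotheses of Proposition~\ref{P:quotient}. We obtain $\phi$ of rank $n+2$, with unit leading coefficient, such that $e_U\Delta_\psi=\Delta_\phi e_U$. Choose $h_i\in\TTz$ with $\Delta_\psi(h_i)=u_i-y_i$, and put $g_i=e_U(h_i)$. Let $\bu$, $\bh$, $\bg$ be the corresponding columns. For each row $b$ over $R[z]$,
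\begin{equation}\label{E:bh}
\Delta_\psi(b\bh)=b\bu-\theta\sum_j(bG)_j\zeta_j.
\end{equation}

By Proposition~\ref{P:eU} over $\TTz$, the map $e_U$ is surjective on $\TTz$. Its kernel $\Gamma$ is free over $R[z]$ on the $\psi_{\theta^j}(u_i)$. Thus $\Gamma\cong R[z][X]^n$, with $\Delta_\psi$ acting as $X-z$, and
\begin{equation}\label{E:split}
\Gamma=\Delta_\psi(\Gamma)\oplus\bigoplus_{i=1}^nR[z]u_i.
\end{equation}
We claim that for every ideal $\fa$ of $R[z]$,
\begin{equation}\label{E:pure}
bG\equiv0\ (\mathrm{mod}\ \fa)\quad\text{and}\quad b\bg\in\fa\TTz\quad\Longrightarrow\quad b\equiv0\ (\mathrm{mod}\ \fa).
\end{equation}
Indeed, surjectivity of $e_U$ gives $b\bh\in w+\fa\TTz$ for some $w\in\Gamma$. By \eqref{E:bh}, the element $b\bu-\Delta_\psi(w)$ lies in $\Gamma\cap\fa\TTz$. This intersection equals $\fa\Gamma$, because $\TTz/\Gamma\cong\TTz$ is flat over $R[z]$. Now \eqref{E:split} proves the claim.

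By \eqref{E:bh}, $b\mapsto b\bg$ maps $N^*$ into $\ker\Delta_\phi$. It is injective by \eqref{E:pure} with $\fa=0$. To see that it is surjective, let $f=e_U(h)\in\ker\Delta_\phi$. Then $\Delta_\psi(h)\in\Gamma$. By \eqref{E:split} we may alter $h$ by an element of $\Gamma$ so that $\Delta_\psi(h)=b\bu$ for some row $b$. Then $\Delta_\psi(h-b\bh)=\theta\sum_j(bG)_j\zeta_j$, and Lemma~\ref{L:psi}(a) gives $bG=0$ and $h=b\bh$. Hence $f=b\bg$, and $\Lambda_\phi\cong\ker\Delta_\phi\cong N^*$.

It remains to identify $N_\phi$. By Lemma~\ref{L:descent}, $\TTz[\tau]\bg=\TTz W_0$ for a submodule $W_0\subseteq R[z]^n$. Suppose that $W_0\to N$ is not onto. Then its cokernel maps onto $R[z]/\fm$ for some maximal ideal $\fm$. So there is a row $b\not\equiv0\pmod\fm$ with $bG\equiv0\pmod\fm$ and $bW_0\subseteq\fm$. This gives $b\bg\in\fm\TTz$, contrary to \eqref{E:pure}. Thus $W_0$ maps onto $N$.

An operator $D\in\TTz[\tau]$ acts on $\ker\Delta_\phi\cong N^*$ by $b\mapsto bD(\bg)$. Therefore the image of $\ev$ is the $\TTz$-span of the image of $N$ in $N^{**}$. The map $N\to N^{**}$ is injective because $N$ is torsion-free. By Proposition~\ref{P:solutions} and faithful flatness, $N(\Delta_\phi)\cong N$.
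\end{proof}

\subsection{Freeness and surjectivity}

\begin{corollary}\label{C:sharp}
If $s\leqslant1$, then $\Lambda_\phi$ is free and $\DR$ is surjective for every Anderson $\bA$-module $\phi$. If $s\geqslant2$, there are Drinfeld $\bA$-modules with unit leading coefficient of each of the following kinds:
\begin{enumerate}
\item[(a)] of rank $4$, with $\Lambda_\phi$ free of rank $1$ and $\coker\DR\cong\TT/(t_1,t_2)$;
\item[(b)] of rank $5$, with $\Lambda_\phi$ not projective.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $s\leqslant1$. The dual $\Lambda_\phi=N_\phi^*$ is a second syzygy over a ring of global dimension at most $2$. So it is projective, and hence free. The module $N_\phi^{**}/N_\phi$ vanishes at primes of height at most $1$, and is therefore finite. It is killed by a nonzero element of $A$, which is a unit in $\TT$. By Theorem~\ref{T:image}, $\DR$ is surjective.

Let $s\geqslant2$. For (a), apply Theorem~\ref{T:real} to the ideal $N=(t_1,t_2)$, whose dual and double dual are $\bA$. For (b), take $N=\bA^3/\bA\cdot(\theta,t_1,t_2)$, which is torsion-free because the three entries are coprime. There is an exact sequence
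\[
0\to N^*\to\bA^3\to\bA\to\bA/(\theta,t_1,t_2)\to0.
\]
The last module has projective dimension $3$, so $N^*$ is not projective.
\end{proof}

\subsection{Explicit examples}
In rank $1$, condition (g) of Theorem~\ref{T:main} is the condition $A_1\in\TT^\times$ of \cite[Prop.~6.2]{APT}. The module $\theta+t_1\tau+\tau^r$, $r\geqslant2$, shown to be uniformizable in \cite[\S8.3]{GP}, satisfies (g) because its middle coefficient lies strictly above the Newton polygon. In rank $2$, comparing the middle point with the segment joining the other two gives the following.

\begin{corollary}
The de Rham map of $\phi_\theta=\theta+A_1\tau+A_2\tau^2$, with $A_2\neq0$, is an isomorphism if and only if $A_2\in\TT^\times$ and either $A_1\in\TT^\times$ or $\|A_1\|^{q+1}<q^q\|A_2\|$.
\end{corollary}

For instance, $\theta+\theta t_1\tau+\tau^2$ is not uniformizable, although its leading coefficient is a unit.

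\end{document}
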